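\documentclass[english]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dH}{\mathsf{d}_{H}^{r}}
\newcommand{\dU}{\mathsf{d}_{\circ}^{r}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\MPC}{\mathsf{MPC}}
\newcommand{\LCS}{\mathsf{LCS}}

\begin{document}

\title{The Capacity of Multipermutation Codes\\ in the Ulam Metric: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the capacity of regular multipermutation codes in the Ulam metric, for which Farnoud and Milenkovic proved upper and lower bounds. We give a short proof of these bounds, which also shows that the upper bound is the exact value. The idea is to choose codewords only among concatenations of ordinary permutations. In this set, a neighbor of a given word is determined by the cells that moved and their new ranks, just as in the Hamming metric. A single greedy argument then gives the capacity in both metrics.
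\end{abstract}

\section{Introduction}

Coding with permutations and multipermutations goes back to Slepian~\cite{slepian}. Much of the present interest in the subject comes from rank modulation for flash memories, in which data is carried by the order of the cell charges~\cite{jiang}. Small fluctuations of the charges exchange neighbors in this order and lead to codes in the Kendall $\tau$ metric~\cite{barg}. A large change in one charge instead moves a single cell past many others. Farnoud, Skachek, and Milenkovic~\cite{fsm} modeled such an event as a \emph{translocation} and found the capacity of permutation codes in the associated Ulam metric. Further bounds and constructions for these codes appear in~\cite{gologlu,goldenberg}.

In multipermutation coding, the $n$ cells are ranked in such a way that each rank is shared by $r$ cells. Farnoud and Milenkovic~\cite{fm} studied these codes in the Hamming and Ulam metrics. For minimum distance $d$, let $\rho$ and $\delta$ be the limits of $\ln r/\ln n$ and $d/n$. They showed that the Hamming capacity is $(1-\rho)(1-\delta)$~\cite[Thm.~6]{fm}, and their main theorem~\cite[Thm.~8]{fm} states that the Ulam capacity satisfies
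\begin{equation}
(1-\delta)(1-2\rho)\le\mathcal{C}_{\circ}(r,d)\le(1-\delta)(1-\rho).\label{eq:fm}
\end{equation}
The difficulty lies in the lower bound. Its proof estimates the volume of a ball by two sums over integer compositions, bounds each sum through its largest term, and expands the resulting factorials. The constructions of~\cite{fm} reach the upper bound in certain regimes with $\delta=0$.

Subsequent work has taken other directions. Kong~\cite{kong}, continuing joint work with Hagiwara~\cite{konghagiwara}, computed sphere sizes and derived bounds on code sizes. The correspondence between permutations and multipermutations used in~\cite{kong} differs from that of~\cite{fm} and leads to a different distance. Wang et al.~\cite{wang} constructed permutation and multipermutation codes, with a focus on a constant number of deletions. We are not aware of another proof of~(\ref{eq:fm}), or of a result that closes the gap between its two sides.

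Here, we prove~(\ref{eq:fm}) in the stronger form $\mathcal{C}_{\circ}(r,d)=(1-\delta)(1-\rho)$, without estimating any sums. We divide the cells into $r$ groups and keep only those multipermutations that have no ties within a group. This restriction costs nothing in asymptotic rate, and it makes neighbors easy to count. The Hamming capacity follows from the same argument.

The ingredients have been used before. The restricted set is the one underlying the construction with $r$ components in~\cite[Sec.~IV-B]{fm}, where it is also observed that the order within a group does not depend on how ties are broken. Counting neighbors by deleting and reinserting cells is the method of~\cite{fsm} for $r=1$, and greedy selection is due to Gilbert~\cite{gilbert}. The new step is to apply this count and this selection to all $r$ groups jointly, whereas~\cite{fm} requires each group to carry its own code of distance $d$. The easy upper bound is proved as in~\cite{fm}. No result from these papers is assumed.

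Section~\ref{sec:prelim} contains the definitions and a comparison of the two distances. In Section~\ref{sec:bounds}, we bound the size of codes from above and below and deduce the capacity. Section~\ref{sec:conclusion} closes with a summary and two open questions.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Multipermutations and their representatives}

We write $[k]=\{1,\dotsc,k\}$. Throughout, $n$, $r$, and $d$ are positive integers such that $r$ divides $n$ and $d\le n$, and
\[
m=n/r
\]
is the number of ranks. The elements of $[n]$ are called cells.

An \emph{$r$-regular multipermutation} is a word $a=(a(1),\dotsc,a(n))$ over $[m]$ in which every symbol occurs exactly $r$ times. The symbol $a(x)$ is the \emph{rank} of cell $x$. A permutation $\alpha$ of $[n]$, viewed as a list of the cells, \emph{represents} $a$ if the ranks are nondecreasing along the list:
\[
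a(\alpha(1))\le a(\alpha(2))\le\dotsb\le a(\alpha(n)).
\]
Let $\R(a)$ be the set of representatives of $a$. For example, the word $a=(1,2,2,1)$ has four representatives, two of which are $(1,4,2,3)$ and $(4,1,3,2)$.

\subsection{The two distances and codes}

The \emph{Hamming distance} $\dH(a,b)$ between multipermutations $a$ and $b$ is the number of cells $x$ with $a(x)\ne b(x)$. Their \emph{Ulam distance} is
\[
\dU(a,b)=\min_{\alpha\in\R(a),\ \beta\in\R(b)}\bigl(n-\LCS(\alpha,\beta)\bigr),
\]
where $\LCS(\alpha,\beta)$ is the largest length of a common subsequence of $\alpha$ and $\beta$. Clearly, $\dU$ is symmetric and $\dU(a,a)=0$. We shall not need a triangle inequality.

An $\MPC_{\circ}(n,r,d)$ code is a set of $r$-regular multipermutations of length $n$ in which distinct words are at Ulam distance at least $d$. The largest size of such a code is $A_{\circ}(n,r,d)$. The Hamming distance gives $\MPC_{H}(n,r,d)$ codes and $A_{H}(n,r,d)$ in the same way. These definitions agree with those of~\cite{fm}, where a codeword $a$ is identified with the class $\R(a)$ and the size of a code is its number of classes.

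\subsection{Comparing the Ulam and Hamming distances}

The following inequality is part of~\cite[Lem.~3]{fm}.

\begin{lem}\label{lem:compare}
All $r$-regular multipermutations $a$ and $b$ of length $n$ satisfy $\dU(a,b)\le\dH(a,b)$.
\end{lem}
\begin{IEEEproof}
For each of the two words, list the cells by rank and break ties by cell index. The $n-\dH(a,b)$ cells on which $a$ and $b$ agree appear in the same order in both lists, so they form a common subsequence.
\end{IEEEproof}

\section{Bounds on Code Size and Capacity}\label{sec:bounds}

Let $r=r(n)$ and $d=d(n)$ be such that the limits
\[
\rho=\lim_{n\to\infty}\frac{\ln r}{\ln n},\qquad\delta=\lim_{n\to\infty}\frac{d}{n}
\]
exist. Both lie in $[0,1]$. As in~\cite{fm}, the \emph{capacity} in the Ulam metric is
\[
\mathcal{C}_{\circ}(r,d)=\lim_{n\to\infty}\frac{\ln A_{\circ}(n,r,d)}{\ln n!},
\]
and $\mathcal{C}_{H}(r,d)$ is the corresponding limit for $A_{H}(n,r,d)$. The existence of these last two limits will follow from the proof.

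\subsection{The Upper Bound}

We begin with the usual puncturing argument, which is also used in~\cite[Lem.~4]{fm}.

\begin{lem}\label{lem:singleton}
(Singleton bound) We have
\[
A_{\circ}(n,r,d)\le A_{H}(n,r,d)\le m^{n-d+1}.
\]
\end{lem}
\begin{IEEEproof}
By Lemma~\ref{lem:compare}, every $\MPC_{\circ}(n,r,d)$ code is an $\MPC_{H}(n,r,d)$ code. Distinct words of the latter have distinct prefixes of length $n-d+1$, and there are at most $m^{n-d+1}$ such prefixes.
\end{IEEEproof}

\subsection{The Lower Bound}

Divide the cells into $r$ \emph{groups}, each consisting of $m$ consecutive cells. Let $T$ be the set of words that map every group bijectively onto $[m]$. In other words, $T$ consists of all concatenations of $r$ permutations of $[m]$. Each of its $(m!)^{r}$ words is an $r$-regular multipermutation. The next lemma shows that $T$ contains a large code.

\begin{lem}\label{lem:gv}
(Gilbert--Varshamov bound) We have
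\[
A_{\circ}(n,r,d)\ge\frac{(m!)^{r}}{\binom{n}{d-1}\,m^{d-1}}.
\]
\end{lem}
\begin{IEEEproof}
Fix $a\in T$, and suppose that $b\in T$ satisfies $\dU(a,b)\le d-1$. Then some $\alpha\in\R(a)$ and $\beta\in\R(b)$ have a common subsequence $s$ of length exactly $n-d+1$. Let $D$ be the set of the $d-1$ cells missing from $s$. We claim that $b$ is determined by $D$ and the values of $b$ on $D$.

Consider a group $P$, and let $x_{1},\dotsc,x_{k}$ be the cells of $P\setminus D$ in the order in which they occur in $s$. Both $a$ and $b$ are nondecreasing along $s$ and injective on $P$. Hence,
\[
a(x_{1})<\dotsb<a(x_{k})\quad\text{and}\quad b(x_{1})<\dotsb<b(x_{k}).
\]
The first chain shows that the list $x_{1},\dotsc,x_{k}$ is determined by $a$ and $D$. Since $b$ maps $P$ bijectively onto $[m]$, the second chain shows that $b(x_{i})$ is the $i$th smallest element of $[m]\setminus b(P\cap D)$. This proves the claim.

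There are $\binom{n}{d-1}$ choices for $D$ and at most $m^{d-1}$ choices for the values on $D$. So at most $\binom{n}{d-1}m^{d-1}$ words of $T$, including $a$ itself, are within Ulam distance $d-1$ of $a$.

Now pick any remaining word of $T$ as a codeword, discard all words within Ulam distance $d-1$ of it, and repeat until $T$ is exhausted. The chosen words form an $\MPC_{\circ}(n,r,d)$ code. Each step discards at most $\binom{n}{d-1}m^{d-1}$ of the $(m!)^{r}$ words, which gives the bound.
\end{IEEEproof}

To illustrate the claim in the proof, take $n=8$, $r=2$, and
\[
a=(1,2,3,4\mid2,4,1,3),
\]
where the bar separates the two groups. Suppose that $D=\{2,7\}$, $b(2)=4$, and $b(7)=3$. In the first group, the cells $1,3,4$ must receive the unused ranks $1,2,3$, in this order. In the second, the cells $5,8,6$ must receive the unused ranks $1,2,4$. The only possibility is therefore
\[
b=(1,4,2,3\mid1,4,3,2).
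\]
Six ranks have changed, but the new ranks of two cells determine all the others.

\subsection{The Capacity}

The two bounds differ by a factor that is only exponential in $n$, which is too small to affect the capacity.

\begin{thm}\label{thm:main}
Whenever $r$ divides $n$ and $1\le d\le n$,
\begin{equation}
\frac{m^{n-d+1}}{(2e)^{n}}\le A_{\circ}(n,r,d)\le A_{H}(n,r,d)\le m^{n-d+1}.\label{eq:main}
\end{equation}
Consequently, both capacities exist and
\[
\mathcal{C}_{\circ}(r,d)=\mathcal{C}_{H}(r,d)=(1-\delta)(1-\rho).
\]
In particular, the bounds~(\ref{eq:fm}) hold.
\end{thm}
\begin{IEEEproof}
Since $m!\ge(m/e)^{m}$, we have $(m!)^{r}\ge(m/e)^{n}$. Also, $\binom{n}{d-1}\le2^{n}$. Thus~(\ref{eq:main}) follows from Lemmas~\ref{lem:singleton} and~\ref{lem:gv}. If $A$ denotes either $A_{\circ}(n,r,d)$ or $A_{H}(n,r,d)$, then~(\ref{eq:main}) gives
\[
\frac{\ln A}{\ln n!}=\frac{(n-d+1)(\ln n-\ln r)+O(n)}{n\ln n+O(n)},
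\]
with absolute implied constants. The right side tends to $(1-\delta)(1-\rho)$. This limit is at least $(1-\delta)(1-2\rho)$, because $\rho\ge0$ and $\delta\le1$.
\end{IEEEproof}

\begin{rem}
The gap in~(\ref{eq:fm}) can be traced to the handling of ties. The proof in~\cite{fm} enumerates the possible common subsequences, and so distinguishes the orders in which cells of equal rank occur in them. Its estimate for the number of subsequences is $r^{n-d+1}e^{O(n)}$, which costs $\rho(1-\delta)$ in rate. In Lemma~\ref{lem:gv}, cells of equal rank lie in different groups, so their relative order never has to be recorded.
\end{rem}

\section{Conclusion}\label{sec:conclusion}

We gave a self-contained proof of the capacity bounds of Farnoud and Milenkovic, based on one count of neighbors among concatenations of permutations. The count matches the Singleton bound up to a factor of $(2e)^{n}$. As a result, the capacity of regular multipermutation codes equals $(1-\delta)(1-\rho)$ in the Ulam metric as well as in the Hamming metric.

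Two questions are not addressed by this argument. The codes are chosen greedily, and it would be useful to have explicit, efficiently decodable codes of the same rate. In addition, when the number of ranks is bounded, the capacity as normalized here is zero, and~(\ref{eq:main}) does not determine the exponential growth rate of $A_{\circ}(n,r,d)$.

\end{document}
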